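\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Bin}{\mathsf{B}}
\newcommand{\Poi}{\mathsf{Poi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{Concentration of the Empirical Distribution of Discrete Distributions:\\ Beyond the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal constants, how every separable statistic $\sum_i f_i(N_i)$ of the counts of an i.i.d.\ sample concentrates. At every confidence level its deviations match, from above and from below, those of an explicit sum of independent terms corrected by the best multiple of the total count. The sample size, the alphabet and the distribution are arbitrary, and the $f_i$ are arbitrary functions with values in any normed space. As an application we give a closed formula for the order of the moments of the Kullback--Leibler (KL) divergence between the empirical and the true distribution. It holds for every distribution and all moment orders up to the sample size, and it answers a question of Mardia, Jiao, T\'anczos, Nowak and Weissman. We also prove a Bernstein inequality with the true variance for the $L_1$ distance.
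\end{abstract}

\tableofcontents

\section{Introduction and main results}

Many procedures in statistics and information theory use a sample only through a sum, over the letters of the alphabet, of a function of each letter's count. The likelihood ratio and chi-square statistics, the $L_1$ error of the empirical distribution, the plug-in entropy and the missing mass all have this form. Their guarantees rest on concentration inequalities, which on large alphabets are mostly worst-case upper bounds. This paper finds the actual size of the deviations, for each such statistic and each distribution.

We draw $n$ i.i.d.\ samples from $P=(p_1,\dots,p_k)$, where $k\ge2$ and $p_1\ge\dots\ge p_k>0$. Let $N_i$ be the count of letter $i$, let $\lambda_i=np_i$, and let $\hat P_{n,k}=(N_i/n)_{i\le k}$. A statistic is \emph{separable} if it has the form
\[
S=\sum_{i=1}^k f_i(N_i),
\]
where the $f_i$ take values in a normed space $(V,|\cdot|)$. The leading example is
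\[
Z=nD(\hat P_{n,k}\|P)=\sum_i N_i\log(N_i/\lambda_i).
\]

The method of types \cite{Csi98} gives $\Pp(Z\ge t)\le\binom{n+k-1}{k-1}e^{-t}$. Mardia, Jiao, T\'anczos, Nowak and Weissman \cite{MJT20} reduced the prefactor, and further improvements appear in \cite{Agr20,GR21}. Mardia et al.\ also conjectured that $Z$ concentrates around its mean at least as well as a chi-square variable, up to constants. After progress by Bhatt and Pensia \cite{BP23}, Agrawal \cite{Agr22} proved this in the form
\begin{equation}\label{eq:agrawal}
\|Z-\E Z\|_q\le24\big(\sqrt{qk}+q\big),\qquad q\ge1 .
\end{equation}
This bound does not see $P$, and \cite[Section 2]{MJT20} asks for bounds that do. For a given $P$ there are limit theorems and large deviation asymptotics under regularity conditions \cite{Mor75,Hol79,Mir22}, upper bounds for occupancy counts and the missing mass \cite{BBO17}, and numerical bounds \cite{Abr26}. We know of no two-sided estimate that holds for all $n$ and $P$, even for $Z$.

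For sums of independent terms, two-sided estimates are known \cite{Lat97,HM01}. The difficulty is that making the counts independent can change the answer completely.

\begin{example}
Fix $P$ and let $n\to\infty$. The variance of $Z$ stays bounded, but it grows at least linearly in $n$ if the $N_i$ are replaced by independent Poisson variables \cite[Theorems 1 and 2]{MJT20}. Since $\sum_iN_i=n$, however, we can also write
\[
Z=\sum_i d(N_i,\lambda_i),\qquad d(m,\lambda)=m\log(m/\lambda)-m+\lambda,
\]
and the Poisson version of this expression has variance $O(k)$.
\end{example}

Subtracting a multiple of the total count is a classical step in central limit theorems \cite{LeC58,Mor75,Hol79}. Our main result is that, once the most lopsided distributions are treated properly, no other correction is ever needed.

\begin{definition}
Call $P$ \emph{degenerate} if $p_2>p_3+\dots+p_k$; this forces $p_1>1/3$. If $P$ is not degenerate, let $N_i'\sim\Bin(n,p_i)$ be independent binomial variables. If $P$ is degenerate, let $(N_1',N_2')$ have the law of $(N_1,N_2)$, and let this pair and the variables $N_i'\sim\Bin(n,p_i)$, $i\ge3$, be independent. For a \emph{slope} $v\in V$ put
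\[
M'=\sum_iN_i',\qquad S_v'=\sum_i\big(f_i(N_i')-vN_i'\big),
\]
and define
\[
\tau(t)=\min_{b\in V}\Pp(|S-b|>t),\qquad
\tau'(t)=\min_{b,v\in V}\Pp(|S_v'-b|>t,\ M'\le4n).
\]
\end{definition}

\begin{theorem}\label{thm:tail}
There is a universal constant $C$ such that for all $n$, $P$, $V$, $f_1,\dots,f_k$ and $t>0$,
\[
\tau(Ct)\le C\,\tau'(t)\qquad\text{and}\qquad\tau'(Ct)\le C\,\tau(t).
\]
\end{theorem}

Only a constant factor is lost in the probability, however small that probability is. In this respect the theorem resembles the decoupling inequality for $U$-statistics \cite{dM95}.

None of the three adjustments in the definition can be dropped. The slope is needed for $f_i(m)=m$. The pair is needed for $k=2$, where $f_2(m)=-f_1(n-m)$ makes $S$ vanish. The restriction $M'\le4n$ removes an event of probability less than $e^{-2n}$, and it is needed for $f_i(m)=\mathbf 1\{m\ge2\}$ with $k\gg n\ge2$. There $\tau(n)=0$, while $S_v'$ takes the values $0$, $-vk$ and $k-2vk$.

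For moments of order up to $2n$ the restriction is unnecessary.

\begin{theorem}\label{thm:mom}
For all $n$, $P$, $V$, $f_1,\dots,f_k$ and $1\le q\le2n$,
\[
\|S-\E S\|_q\asymp\inf_{v\in V}\|S_v'-\E S_v'\|_q .
\]
The bound $\lesssim$ holds for every $q\ge1$.
\end{theorem}

Together with Lata\l a's theorem \cite{Lat97}, this reduces the moments of $S$ to expectations under binomial laws. Suppose $P$ is not degenerate, the $f_i$ are real and $2\le q\le 2n$. Let $\zeta_i(v)$ be the difference of two independent copies of $f_i(N_i)-vN_i$. Then
\[
\|S-\E S\|_q\asymp\inf\Big\{t>0:\ \sum_i\log\E\big|1+\zeta_i(v)/t\big|^q\le q\ \text{ for some }v\in\mathbb R\Big\}.
\]

The first inequality in Theorem~\ref{thm:tail} starts from a known device: on a set of letters of small mass, the counts have a bounded density with respect to independent Poisson counts \cite{GMZ03,DSW21}. The second inequality is the main new point, because it has to produce a slope from the sole fact that $S$ is concentrated. We couple four samples so that everything outside one block of letters cancels. This shows that the contribution of the block passes a linearity test, in the sense of Blum, Luby and Rubinfeld \cite{BLR93}, as a function of the block's count. We then prove a stability theorem of Hyers type \cite{Hye41} for this test under binomial laws, which keeps the failure probability up to a constant factor. Inside a block, the comparison with Poisson counts costs a square root in the probability. We recover it by a stopping argument in the style of Hoffmann-J\o rgensen \cite[Chapter 6]{LT91}.

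Section~\ref{sec:kl} states the result for the KL divergence, Section~\ref{sec:compare} compares it with \eqref{eq:agrawal}, and Section~\ref{sec:l1} treats the $L_1$ distance. Section~\ref{sec:future} lists open questions. The four theorems are proved in Appendices~\ref{app:tail}--\ref{app:l1}, using the lemmas and standard facts in Appendix~\ref{app:aux}.

\medskip\noindent\textbf{Notation.} Logarithms are natural. The letters $c,C$ denote positive universal constants that may change between occurrences, and $\lesssim$, $\gtrsim$, $\asymp$ hide such constants. We write $\|Y\|_q=(\E|Y|^q)^{1/q}$. A bar denotes symmetrization: $\overline Y$ is $Y$ minus its value on an independent copy of all the counts.

\subsection{The Kullback--Leibler divergence under an arbitrary distribution}\label{sec:kl}

Let $X$ be a letter drawn from $P$, and put
\[
\ell_i=\max\Big\{0,\log\frac1{e\lambda_i}\Big\},\qquad
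\mu_i=\min\{1,np_i,n(1-p_i)\},\qquad
\kappa=\sum_i\mu_i^2,\qquad \mu=\mu_1=\max_i\mu_i .
\]
For $q\ge2$ let $m_q$ be the largest integer $m\ge2$ with $m\log(m/\mu)\le q$, and let $m_q=1$ if there is none. Define
\[
\Lambda_q=\sup_{2\le s\le q}\frac qs\Big(\frac nq\,\E|\ell_X-\E\ell_X|^s\Big)^{1/s},\qquad
\Pi_q=\sup_{2\le s\le q}\frac qs\Big(\frac\kappa q\Big)^{1/s},\qquad
\Gamma_q=m_q\log m_q .
\]

\begin{theorem}\label{thm:kl}
For every $P$ and all $2\le q\le n$, the statistic $Z=nD(\hat P_{n,k}\|P)$ satisfies
\[
\|Z-\E Z\|_q\asymp\Lambda_q+\Pi_q+\Gamma_q .
\]
Moreover $\Var Z\asymp\kappa+n\Var\,\ell_X$ and $\E Z\asymp\kappa+n\E\ell_X$.
\end{theorem}

Thus $Z$ deviates for exactly three reasons. The term $\Lambda_q$ measures fluctuations in how surprising the sampled letters are. The term $\Pi_q$ measures fluctuations in the number of repeated letters, and $\kappa$ acts as an effective alphabet size. The term $\Gamma_q$ comes from many samples falling on a single letter.

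Since $\|Z\|_q\asymp\E Z+\|Z-\E Z\|_q$, the theorem describes concentration around zero as well as around the mean. With $\Psi_q=\Lambda_q+\Pi_q+\Gamma_q$, Markov's inequality gives
\[
\Pp(|Z-\E Z|\ge C\Psi_q)\le e^{-q}.
\]
If $2q\le n$ and $\Psi_{2q}\le K\Psi_q$, the Paley--Zygmund inequality gives the converse $\Pp(|Z-\E Z|\ge c\Psi_q)\ge e^{-C_Kq}$, where $C_K$ depends only on $K$.

\subsection{Comparison with the distribution-free bound}\label{sec:compare}

The table evaluates Theorem~\ref{thm:kl} in five cases. Each entry is both an upper and a lower bound for $2\le q\le n$. In every row, \eqref{eq:agrawal} gives only the upper bound $\sqrt{qk}+q$.

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|}
\hline
Distribution & Order of $\|Z-\E Z\|_q$\\ \hline\hline
any $P$ with $p_k\ge1/n$ & $\sqrt{qk}+q$\\ \hline
$p_i\propto i^{-2}$, any $k\ge\sqrt n$ & $n^{1/4}\sqrt q+q$\\ \hline
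uniform, $n\le k\le n^2/q$ & $n\sqrt{q/k}$\\ \hline
uniform, $k=n^2$ & $\frac q{\log q}+\frac q{\log n}\log\big(1+\frac q{\log n}\big)$\\ \hline
$p_1=\frac12$, the rest uniform, $k\ge10n$ & $\sqrt{qn}\,\log(k/n)$\\ \hline
\end{tabular}
\end{center}

The first row shows that \eqref{eq:agrawal} has the right order for every distribution whose expected counts are all at least one. In the other rows it can be too large by an unbounded factor.

\subsection{$L_1$ deviation inequalities with the true variance}\label{sec:l1}

Let $T=\sum_i|N_i-\lambda_i|$, which is $n$ times the $L_1$ distance between $\hat P_{n,k}$ and $P$. The bounded differences inequality controls $T-\E T$ with a variance factor of order $n$, whatever $P$ is. Sharper bounds for uniform $P$ are used in identity testing \cite{DGPP18}. Theorem~\ref{thm:mom} identifies the correct factor for nonuniform $P$ as well.

\begin{theorem}\label{thm:l1}
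Let $n\ge2$ and $p_1\le1/3$, and put $\mathcal V=\sum_i\min\{\lambda_i,\lambda_i^4\}+n\Var(\min\{1,\lambda_X\})$. Then $\Var\,T\asymp\mathcal V$, and for all $t>0$,
\[
\Pp(|T-\E T|\ge t)\le2\exp\big(-c\min\{t^2/\mathcal V,\ t\}\big).
\]
\end{theorem}

\section{Future directions}\label{sec:future}

Our constants are very large. The theorems settle orders of magnitude, and they do not replace explicit bounds such as \cite{MJT20,Agr22} in numerical work. It would be useful to have Theorem~\ref{thm:kl} with small constants.

Our results concern the absolute deviation. Can the upper and lower tails be compared separately when the $f_i$ are convex?

Finally, contingency tables with fixed margins and the transition counts of a Markov chain obey many linear constraints instead of one. Does Theorem~\ref{thm:tail} extend to them, with one slope per constraint and constants that do not depend on the number of constraints?

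\appendix

\section{Proof of Theorem~\ref{thm:tail}}\label{app:tail}

Theorems~\ref{thm:tail} and~\ref{thm:mom} are trivial for $k=2$, so let $k\ge3$. When proving that a probability is at most $C\delta$, we may assume that $\delta$ is below any given universal constant. We may also assume $\delta>0$, because the probabilities to be bounded take finitely many values.

\subsection{Cutting the alphabet into boundedly many blocks}

Let $a_0=e^{-40}$ and $w=p_3+\dots+p_k$. Put $B_0=\{1,2\}$ if $P$ is degenerate and $B_0=\{1\}$ otherwise. Partition the remaining letters into blocks $B_1,\dots,B_r$ as follows. Letter $2$, if it remains, is a block by itself, and so is each letter with $p_i>a_0w/2$. The others are grouped greedily into \emph{light} blocks of mass at most $a_0w$, all but one of which have mass above $a_0w/2$. Then $r\le C$. Write
\[
a_j=P(B_j),\qquad M_j=\sum_{i\in B_j}N_i,\qquad S_j=\sum_{i\in B_j}f_i(N_i),
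\]
and number the blocks so that $a_1=\max_{j\ge1}a_j$.

Every $j\ge1$ satisfies $a_j\le1/3$ and $2a_j\le1-p_1$. For the block $\{2\}$ this follows from nondegeneracy, and for the others from the ordering of the $p_i$ or from lightness. Deal the letters outside $B_j$, in decreasing order of mass, alternately into sets $A'$ and $A''$. Then $P(A')\ge P(A'')\ge P(A')-p_1$, so
\begin{equation}\label{eq:split}
P(A')\ge P(A'')\ge(1-a_j-p_1)/2\ge a_j/2 .
\end{equation}

\subsection{Finding one slope for all the blocks}

\begin{lemma}\label{lem:slope}
If $\Pp(|S-b|>t)\le\delta$, there is $v\in V$ with
\[
\Pp\Big(\max_{0\le j\le r}|\overline{S_j}-v\overline{M_j}|>Ct\Big)\le C\delta .
\]
\end{lemma}

\begin{proof}
\emph{One block.} Fix $j\ge1$ and take $A',A''$ as in \eqref{eq:split}. Run $n$ independent trials with six outcomes. Two outcomes have probabilities $P(A')-a_j/2$ and $P(A'')-a_j/2$ and counts $n',n''$. The other four have probability $a_j/2$ each and counts $\xi_0,\xi_1,\eta_0,\eta_1$. For $\alpha,\beta\in\{0,1\}$ put $z_{\alpha\beta}=\xi_\alpha+\eta_\beta$. The vector
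\[
(n'+\xi_{1-\alpha},\ n''+\eta_{1-\beta},\ z_{\alpha\beta})
\]
has the law of the total counts of $A'$, $A''$ and $B_j$.

Let $F$ be a random function on $\{0,\dots,n\}$ such that $F(m)$ has the law of $S_j$ given $M_j=m$. Define $F',F''$ in the same way for $A',A''$, and take the three functions and the trials independent. The three parts of a sample are independent given their sizes, so each of the four variables
\[
S_{\alpha\beta}=F'(n'+\xi_{1-\alpha})+F''(n''+\eta_{1-\beta})+F(z_{\alpha\beta})
\]
has the law of $S$. In $S_{00}-S_{01}-S_{10}+S_{11}$ the terms with $F'$ and $F''$ cancel, leaving
\[
\Box F:=F(z_{00})-F(z_{01})-F(z_{10})+F(z_{11}).
\]
Hence $\Pp(|\Box F|>4t)\le4\delta$. Replacing $F$ in $S_{00}$ by an independent copy $\tilde F$ shows also that $\Pp(|\tilde F(z_{00})-F(z_{00})|>2t)\le2\delta$.

Fix a realization $h$ of $F$ for which the two conditional probabilities add up to at most $6\delta$, and apply Lemma~\ref{lem:linear} to $h/(4t)$. Since $(\tilde F(z_{00}),z_{00})$ has the law of $(S_j,M_j)$, we obtain $b_j,v_j$ with
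\begin{equation}\label{eq:oneblock}
\Pp(|S_j-v_jM_j-b_j|>Ct)\le C\delta .
\end{equation}

\emph{A common slope.} Let $v=v_1$ and $j\ge2$. Redraw each sample point that lies in $B_1\cup B_j$ from $P$ conditioned on this union, and mark the new sample with a star. It has the same law as the old one, and only $S_1$ and $S_j$ change, while $M_1+M_j$ stays fixed. The hypothesis and \eqref{eq:oneblock}, applied to both samples, give
\[
\Pp\big(|(v_j-v)(M_j-M_j^*)|>Ct\big)\le C\delta .
\]
Both $M_j-M_j^*$ and $\overline{M_j}$ are sums of $n$ i.i.d.\ symmetric variables with values in $\{0,\pm1\}$. A term of the first is nonzero with probability $2a_1a_j/(a_1+a_j)\ge a_j$, and a term of the second with probability at most $2a_j$. Split the terms of $\overline{M_j}$ into two sums by fair coins. Each has the law of a random subsum of $M_j-M_j^*$, so (F1) gives $\Pp(|\overline{M_j}|>2y)\le4\Pp(|M_j-M_j^*|>y)$ for all $y>0$.

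With \eqref{eq:oneblock}, this proves the bound for each $j\ge1$. The bound for $j=0$ follows from $\sum_{j\ge0}(\overline{S_j}-v\overline{M_j})=\overline S$.
\end{proof}

\subsection{Comparing multinomial and independent counts inside a light block}

Fix a light block $B$ and functions $g_i:\{0,\dots,n\}\to V$. For $y=(y_i)_{i\in B}$ put $G(y)=\sum_ig_i(y_i)$ and $M(y)=\sum_iy_i$.

\begin{lemma}\label{lem:light}
Let $\rho,\rho'$ be the laws of $(N_i)_{i\in B}$ and $(N_i')_{i\in B}$, in either order. If $\rho(|G-b|>t,\ M\le2n)\le\delta$, there are $b_i\in V$ with
\[
\rho'\Big(\max_i|g_i(y_i)-b_i|>10t\Big)\le C\delta,\qquad
\rho'(|G-b|>Ct,\ M\le4n)\le C\delta .
\]
\end{lemma}

\begin{proof}
Take $t=1$ and put $\epsilon=\sqrt\delta$. Let $\pi$ be the law of independent $\Poi(\lambda_i)$ counts, and extend the $g_i$ by zero beyond $n$. With respect to $\pi$, the independent binomials have a product density. The multinomial counts have as density the ratio of the $\Bin(n,P(B))$ and $\Poi(nP(B))$ probabilities of $M(y)$. So Lemma~\ref{lem:poisson} and the Cauchy--Schwarz inequality give
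\begin{equation}\label{eq:dens}
\rho,\rho'\le2\pi,\qquad \pi(|G-b|>1,\ M\le n)\le C\epsilon .
\end{equation}
By Markov's inequality, any set of coordinates has total at most $n/3$ with $\pi$-probability at least $0.7$.

\emph{Choosing the centers.} Let $Y,Y^*$ be independent with law $\pi$. Given the unordered pairs $\{Y_i,Y_i^*\}$, the total $M(Y)+M(Y^*)$ is fixed and the differences $g_i(Y_i)-g_i(Y_i^*)$ are independent and symmetric. By (F1) and \eqref{eq:dens}, the probability that this total is at most $n$ and some partial sum of the differences has norm above $2$ is at most $C\epsilon$. With probability at least $1/2$ we have $M(Y^*)\le n/3$ and $|G(Y^*)-b|\le1$.

By averaging we can therefore fix a value $y^*$ of $Y^*$ with the following property. Put $b_i=g_i(y_i^*)$ and $\zeta_i=g_i(y_i)-b_i$, and put $\zeta_I=\sum_{i\in I}\zeta_i$ for intervals $I$ of the ordered set $B$. Then
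\begin{equation}\label{eq:intervals}
\Big|\sum_ib_i-b\Big|\le1,\qquad \pi\Big(\max_I|\zeta_I|>4,\ M\le2n/3\Big)\le C\epsilon .
\end{equation}

\emph{Large terms.} Divide the event $\{\sum_{j\ne i}y_j\le n/3\}$ into the part $H_i$, on which $|\zeta_I|>4$ for some interval $I\not\ni i$, and the remaining part $T_i$. Under $\pi$ the event $H_i$ is independent of $y_i$, so \eqref{eq:intervals} gives $\pi(H_i)\le C\epsilon$.

Let $\rho_i,\pi_i$ be the binomial and Poisson laws of $y_i$. For $m\le n$, call $(i,m)$ \emph{exceptional} if $\rho(H_i\mid y_i=m)>0.2$. For such a pair, $\rho\le2\pi$ gives $\rho_i(m)\le C\epsilon\,\pi_i(m)$. As $\epsilon$ is small, it follows that
\[
\rho_i(m)\le C\epsilon^2\,\frac{(\pi_i(m)-\rho_i(m))^2}{\rho_i(m)} .
\]
By Lemma~\ref{lem:poisson}, the sum of $\rho_i(m)$ over all exceptional pairs is at most $C\delta\sum_ip_i\le C\delta$.

Under $\rho$, given $y_i=m$, the other coordinates have expected total at most $a_0n$. So every other pair has $\rho(T_i\mid y_i=m)\ge1/2$. The events $T_i\cap\{|\zeta_i|>10\}$ are disjoint, and on each of them $M\le2n$ and $|G-b|>10-8-1=1$. Their total $\rho$-probability is thus at most $\delta$. Adding the two kinds of pairs,
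\[
\sum_i\rho(|\zeta_i|>10)\le C\delta .
\]
This sum depends only on the marginals, which $\rho$ and $\rho'$ share. The first claim follows.

\emph{The sum.} Scan $B$ from left to right and cut it into segments. End the current segment as soon as its total count exceeds $n/3$, in which case it is \emph{full}, or as soon as its $\zeta$-sum has norm above $4$. A completed segment that is not full is \emph{deviant}.

Under $\pi$, the event that a segment with a given start is deviant and has a given end depends only on the coordinates in that segment. Independently, the other coordinates total at most $n/3$ with probability at least $0.7$. Summing over the end and using \eqref{eq:intervals}, we find that each segment is deviant with probability at most $C\epsilon$, given the earlier ones.

If $M\le4n$, at most $11$ segments are full. So if $13$ segments are completed, two of the first $13$ are deviant. This has probability at most $C\epsilon^2=C\delta$ under $\pi$, and hence under $\rho'$. Otherwise $|\sum_i\zeta_i|\le13\cdot4+12\max_i|\zeta_i|$, and the second claim follows from the first.
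\end{proof}

\subsection{Putting the blocks together}

Let $b,v$ attain $\tau'(t)=\delta$, and put $g_i(m)=f_i(m)-vm$. The counts $N_i'$ outside a block $B_j$ are independent of those inside, and they total at most $2n$ with probability at least $1/2$. Fixing a suitable value for them gives $b_j$ with
\[
\Pp\Big(\Big|\sum_{i\in B_j}g_i(N_i')-b_j\Big|>t,\ \sum_{i\in B_j}N_i'\le2n\Big)\le2\delta .
\]
Therefore
\begin{equation}\label{eq:blocks}
\Pp(|S_j-vM_j-b_j|>Ct)\le C\delta,\qquad 0\le j\le r .
\end{equation}
For a light block this is Lemma~\ref{lem:light}. On any other block the two count vectors have the same law, and their total is at most $n$. Since $\sum_jM_j=n$, summing over $j$ gives $\tau(Ct)\le C\delta$.

Conversely, let $\delta=\tau(t)$. Lemma~\ref{lem:slope}, with the independent copy fixed at a suitable value, gives $v$ and $b_j$ that satisfy \eqref{eq:blocks}. Apply Lemma~\ref{lem:light} in the other direction and sum over $j$. This gives $\tau'(Ct)\le C\delta$ and completes the proof. \qed

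\section{Proof of Theorem~\ref{thm:mom}}

By Theorem~\ref{thm:tail}, for all $v$ and $t$ we have $\Pp(|\overline S|>2Ct)\le2\tau(Ct)\le C\Pp(|S_v'-\E S_v'|>t)$. Integrating gives the bound $\lesssim$ for every $q\ge1$.

For the converse it suffices, by scaling, to assume $\|S-\E S\|_q\le1$ and find $v$ with $\|\overline{S_v'}\|_q\le C$. The slope in Lemma~\ref{lem:slope} depends on $t$, so we first replace it by a single slope.

\subsection{One slope for all levels}

Put $Y(v)=\max_j|\overline{S_j}-v\overline{M_j}|$, $W=\max_j|\overline{M_j}|$ and $\delta_l=\Pp(|S-\E S|>e^l)$. Then $\delta_l\le e^{-lq}$ and $\sum_{l\ge0}e^{lq}\delta_l\le2$. Lemma~\ref{lem:slope} gives a universal $C_1$ and slopes $v_l$ with
\[
\Pp(Y(v_l)>C_1e^l)\le C_1\delta_l .
\]
Fix a universal integer $l_0\ge1$ with $e^{l_0/2}\ge4C_1$. For $l\ge l_0$ let $w_l$ be the largest integer with $\Pp(W\ge w_l)>2C_1e^{-lq}$. Let $l_1\ge l_0$ be the first index with $w_l\ge1$, and put $v=v_{l_1}$.

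Let $i\ge l_1$. Some outcome has $W\ge w_i$, $Y(v_i)\le C_1e^i$ and $Y(v_{i+1})\le C_1e^{i+1}$. Hence
\[
|v_{i+1}-v_i|\le Ce^i/w_i .
\]
The variable $W$ is the maximum norm of a sum of independent symmetric vectors with entries in $\{0,\pm1\}$. Restart this walk each time it has moved a distance $w_i+1$. By (F1), for integers $s\ge1$,
\[
\Pp(W\ge2sw_i)\le\big(2\Pp(W\ge w_i+1)\big)^s\le e^{-siq/2}.
\]
For $l_1\le i<l$ take $s=4(l-i+1)$, which makes the right side at most $e^{-2lq}$. Outside an event of probability $le^{-2lq}$ we then have $|v_l-v|W\le C\sum_{i<l}(l-i+1)e^i\le Ce^l$. Thus
\[
\Pp(Y(v)>Ce^l)\le C_1\delta_l+le^{-2lq},\qquad l\ge l_1 .
\]
For $l_0\le l<l_1$ we use that $Y(v)=Y(v_l)$ when $W=0$, so
\[
\Pp(Y(v)>C_1e^l)\le C_1\delta_l+2C_1e^{-(l_1-1)q}.
\]
Multiplying these bounds by $e^{lq}$ and summing gives $\|Y(v)\|_q\le C$.

\subsection{Removing the restriction on the total count}

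Put $g_i(m)=f_i(m)-vm$. For a block $B$ let $G=\sum_{i\in B}g_i(N_i)$ and $G'=\sum_{i\in B}g_i(N_i')$. We know that $\|G-\E G\|_q\le C$, and we need $\|\overline{G'}\|_q\le C$. This is immediate unless $B$ is light. In that case Lemma~\ref{lem:light} gives, for every $t$,
\begin{align*}
\Pp\Big(\max_{i\in B}\big|\overline{g_i(N_i')}\big|>20t\Big)&\le C\Pp(|G-\E G|>t),\\
\Pp(|\overline{G'}|>Ct)&\le C\Pp(|G-\E G|>t)+2\Pp\Big(\sum_{i\in B}N_i'>4n\Big).
\end{align*}
By the first line, the largest term has $L^q$ norm at most $C$. By Chernoff's bound and $q\le2n$, the last term of the second line is at most $2(ea_0/4)^{4n}\le3^{-q}/16$. So Markov's inequality gives $\Pp(|\overline{G'}|>C)\le3^{-q}/8$. Now (F2) completes the proof. \qed

\section{Proof of Theorem~\ref{thm:kl}}

\subsection{Separating the linear part}

Call letter $i$ \emph{frequent} if $\lambda_i\ge1/e$ and \emph{rare} otherwise. Put $u_i(m)=d(m,\lambda_i)$ for frequent letters and $u_i(m)=m\log m$ for rare ones. Then $u_i\ge0$ and
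\[
Z=L+\sum_iu_i(N_i)+\sum_{i\text{ rare}}\lambda_i,\qquad L=\sum_i\ell_iN_i .
\]
The variable $L$ is a sum of $n$ independent copies of $\ell_X$. By symmetrization and (F4),
\begin{equation}\label{eq:L}
\|L-\E L\|_q\asymp\Lambda_q .
\end{equation}

Write $\Delta=\|Z-\E Z\|_q$, which is positive, and put $\Gamma^+=\Gamma_q+\mu^{2/q}$ and $\omega(m)=m\log(m/\mu)$. We have $\Gamma_q\le q$ and $m_q\le n$. Taking $s=q$ in $\Pi_q$ shows that $\mu^{2/q}\lesssim\Pi_q$, so it suffices to prove $\Delta\asymp\Lambda_q+\Pi_q+\Gamma^+$. We will use two estimates:
\begin{align}
m\log m\cdot e^{-\omega(m)/q}&\lesssim\Gamma^+\qquad\text{for integers }m\ge2,\label{eq:G1}\\
j\mu^{2j/q}&\lesssim\Gamma^+\qquad\text{for real }1\le j\le q/2 .\label{eq:G2}
\end{align}
Estimate \eqref{eq:G1} is clear for $m\le m_q$. For larger $m$, use that $\omega(m)/m$ increases. This gives $\omega(m)\ge qm/(m_q+1)$ if $m_q\ge2$, and $\omega(m)\ge\omega(2)+q(m-2)/2$ if $m_q=1$, and either bound suffices. For \eqref{eq:G2}, apply \eqref{eq:G1} to the largest $m$ with $m\log m\le2j$, which satisfies $2\le m\le2j$. In particular $\Gamma^+\gtrsim q\mu$.

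Put $\nu=n(1-p_1)$ and $R=n-N_1$. The case $\nu\le1/10$ needs separate attention. There letter $1$ is frequent, $\mu=\nu$, $\Pp(R=0)\ge0.9$, and $\ell_i\ge1$ for $i\ge2$.

\subsection{The upper bound}

Let $\mathcal I$ be the alphabet, with letter $1$ removed if $\nu\le1/10$. Let $\overline{u_i}$ be independent variables with the laws of $\overline{u_i(N_i)}$. We claim that
\begin{equation}\label{eq:U}
\Big\|\sum_{i\in\mathcal I}\overline{u_i}\Big\|_q\lesssim\Pi_q+\Gamma^+ .
\end{equation}

A frequent letter in $\mathcal I$ has $\mu_i\ge1/10$, and $\Pp(u_i(N_i)>y)\le2e^{-y}$ by Chernoff's bound. A rare letter has $\mu_i=\lambda_i$ and $\Pp(N_i=m)\le\lambda_i^m/m!$, so $\E[e^{u_i(N_i)/2};N_i\ge2]\le C\mu_i^2$. In both cases $\E u_i(N_i)^s\le s!\,C^s\mu_i^2$ for integers $s\ge1$. So (F5) bounds the left side of \eqref{eq:U} by $C(\sqrt{q\kappa}+q)$. Since $\Pi_q\ge\sqrt{q\kappa}/2$, this proves \eqref{eq:U} if $\kappa\ge q$ or if $\mathcal I$ contains a frequent letter.

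Otherwise, split $u_i(N_i)$ according to whether $N_i<8$. The symmetrized first part is at most $14$ in absolute value and is nonzero with probability at most $\mu_i^2$. By (F3) and (F6), these parts contribute at most $C\Pi_q$.

For the second part we show that $t=C\Gamma^+$ satisfies
\begin{equation}\label{eq:big}
m\log m\le t\,\big(e^{\omega(m)/(4q)}-1\big),\qquad m\ge8 .
\end{equation}
If $\omega(m)>q$, apply \eqref{eq:G1} at $\lfloor m/4\rfloor$, where $\omega$ is at most $\omega(m)/4$. If $\omega(m)\le q$, use that $m\log m/\omega(m)$ is nondecreasing and that $\omega(m_q)\ge\omega(m_q+1)/3>q/3$. These give $m\log m\le3\Gamma_q\,\omega(m)/q$, which implies \eqref{eq:big}. Hence
\[
\sum_{i\in\mathcal I}\log\E\Big(1+\frac{u_i(N_i)\mathbf 1\{N_i\ge8\}}t\Big)^q
\le\sum_{i\in\mathcal I}\sum_{m\ge8}\frac{\lambda_i^m}{m!}\Big(\frac m\mu\Big)^{m/4}\le\kappa\le q .
\]
After symmetrizing with random signs, (F4) bounds the contribution of the second parts by $Ct$. This proves \eqref{eq:U}.

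Apply Theorem~\ref{thm:mom} with $v=0$ to the terms with $i\ge3$, and the triangle inequality to the others. Then \eqref{eq:U} gives
\begin{equation}\label{eq:U2}
\Big\|\sum_{i\in\mathcal I}\big(u_i(N_i)-\E u_i(N_i)\big)\Big\|_q\lesssim\Pi_q+\Gamma^+ .
\end{equation}
If $\nu\le1/10$, the omitted term satisfies $u_1(N_1)\le(R-\nu)^2/\lambda_1\le2|R-\nu|$. Its $L^q$ norm is at most $4\|L\|_q$, and $\|L\|_q\lesssim\|L-\E L\|_q$ because $\Pp(L=0)\ge0.9$. With \eqref{eq:L}, this proves the upper bound in all cases.

\subsection{Showing $\Pi_q\lesssim\Delta+\Gamma^+$}

Theorem~\ref{thm:mom} gives a slope $v\in\mathbb R$ with the following property. Put $\gamma_i=\ell_i-v$ and $g_i(m)=u_i(m)+\gamma_im$. Then
\begin{equation}\label{eq:g}
\Big\|\sum_i\overline{g_i(N_i')}\Big\|_q\lesssim\Delta ,
\end{equation}
where the sum may run over any subset of $\{3,\dots,k\}$, or over any set of letters if $P$ is not degenerate.

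Fix $s\in[2,q]$ and put $j=q/s$, so the corresponding term of $\Pi_q$ is $j(\kappa/q)^{j/q}$. If $\kappa\le8j\mu^2$, this term is at most $2j\mu^{2j/q}\lesssim\Gamma^+$ by \eqref{eq:G2}.

Otherwise put $\theta=\min\{1,\kappa/(8j)\}$. The weights $\mu_i^2$, $i\ge3$, are at most $\theta$ and add up to at least $3\kappa/4$. So we can greedily form $m\ge\kappa/(4\theta)\ge2j$ disjoint groups of these letters, each of weight at least $\theta$. By Lemma~\ref{lem:letter}(a) and (F1), the sum of $\overline{g_i(N_i')}$ over a group has absolute value at least $c$ with probability at least $c\theta$. Since $s\ge q/m$, facts (F3) and (F4) give $\Delta\gtrsim j(m\theta/q)^{1/s}\gtrsim j(\kappa/q)^{1/s}$. Hence
\begin{equation}\label{eq:Pi}
\Pi_q\lesssim\Delta+\Gamma^+ .
\end{equation}

\subsection{Showing $\Gamma^+\lesssim\Delta$}

\textbf{Case 1: $p_1\le1/2$.} Let $\phi(m)=\E[Z\mid N_1=m]$. If $\psi$ is convex, then $\E\psi(\Bin(j,p))$ is convex in $j$. Hence $\phi(m)-m\log m$ is convex. Since $\Delta\ge\frac12\|\overline{\phi(N_1)}\|_q$, Lemma~\ref{lem:letter}(a) gives $\Delta\gtrsim\mu^{2/q}$.

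It remains to show $\Delta\gtrsim\Gamma_q$. If $P$ is degenerate, then $\lambda_1\ge q/3$ and Lemma~\ref{lem:letter}(b) gives $\Delta\gtrsim q$. If $m_q\ge2$, then $\mu^{2/q}\ge1/e$, which settles bounded values of $m_q$. So we may assume that $P$ is not degenerate, that $\Delta\le\Gamma_q$, and that $m_q$ exceeds a universal constant $m_0\ge8$ chosen below.

By \eqref{eq:U}, \eqref{eq:g} and \eqref{eq:Pi},
\[
\Big\|\sum_i\gamma_i\overline{N_i'}\Big\|_q\lesssim\Gamma_q\le q .
\]
The sum $\sum_i\overline{N_i'}$ consists of $n$ i.i.d.\ symmetric terms of variance at least $1$. By (F4) with $s=2$, its $L^q$ norm is at least $c\sqrt{nq}\ge cq$. By (F4) with $s=q/m_q$, we also have $\|\overline{N_1'}\|_q\gtrsim m_q(\mu/q)^{m_q/q}\gtrsim m_q$. So (F3) gives a letter $i$ and a universal $K$, independent of $m_0$, such that
\[
|\gamma_i|\le K,\qquad|\gamma_1|\le K\log m_q .
\]

If $i$ is frequent, then $\Delta\gtrsim q$ by \eqref{eq:g} and Lemma~\ref{lem:letter}(c). If $i$ is rare, then $\ell_i=\ell_1+\gamma_i-\gamma_1\le\log(1/\mu)+2K\log m_q$. It follows that $m_q\log(m_q/\lambda_i)\le(2K+2)q$, and \eqref{eq:binlow} gives $\Pp(N_i=m_q)\ge e^{-Cq}$. Also $\Pp(N_i=0)\ge1/2$. With $m_0\ge e^{2K}$ we have $g_i(m_q)-g_i(0)\ge\Gamma_q/2$, so \eqref{eq:g} gives $\Delta\gtrsim\Gamma_q$.

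\medskip\noindent\textbf{Case 2: $\nu\le1/10$.} When $R=0$, we have $L=0$ and $Z=z_0:=n\log(1/p_1)\le1/5$. This event has probability at least $0.9$, so $\Delta\gtrsim\|Z-z_0\|_q$. When $R\ge1$, we have $Z\ge L$, and the log-sum inequality gives $Z\ge d(R,\nu)\ge R\log R+R\ge1$. Using \eqref{eq:binlow} at $R=1$ and $R=m_q$, we obtain
\begin{equation}\label{eq:case2}
\Delta\gtrsim\|L\|_q+\|R\log R+R\|_q\gtrsim\Lambda_q+\Gamma^+ .
\end{equation}

\medskip\noindent\textbf{Case 3: $p_1>1/2$ and $\nu>1/10$.} We show that $\Delta\gtrsim q$. If $\lambda_2\ge1/40$, put $A=\{2\}$. Otherwise choose $A\subseteq\{2,\dots,k\}$ with $1/40\le nP(A)\le1/20$. Condition on the counts outside $A\cup\{1\}$. By the chain rule, $Z$ then differs by a constant from the statistic $Z^\circ$ of $n^\circ$ samples from $P$ conditioned on $A\cup\{1\}$.

With probability at least $1/4$ we have $n^\circ\ge\max\{2,n/2\}$. Centering $Z$ at a conditional expectation gives an $L^q$ norm of at most $2\Delta$. So it suffices to prove, for each such $n^\circ$ and $q^\circ=\max\{2,q/2\}$, that $\|Z^\circ-\E Z^\circ\|_{q^\circ}\gtrsim q$.

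The expected count $\nu^\circ$ of $A$ lies between $nP(A)/2\ge1/80$ and $2nP(A)$. If $\nu^\circ\le1/10$, Case 2 and \eqref{eq:G2} give the lower bound $cq^\circ\nu^\circ$. Otherwise $A=\{2\}$, and $Z^\circ$ is a function of $N_2$ to which Lemma~\ref{lem:letter}(a) applies. Its centered norm is therefore at least $c$. Moreover $\E Z^\circ\le1$ and $Z^\circ\ge d(N_2,\nu^\circ)$, so by Lemma~\ref{lem:letter}(c) the centered norm is also at least $cq-1$. The two bounds give the claim.

\subsection{Completing the proof}

By \eqref{eq:Pi} and the three cases, $\Pi_q+\Gamma^+\lesssim\Delta$. If $\nu>1/10$, then \eqref{eq:L} and \eqref{eq:U2} give $\Lambda_q\lesssim\Delta$. Otherwise \eqref{eq:case2} does. This proves the moment formula. The variance formula is the case $q=2$, since $\Gamma_2\lesssim\mu\le\sqrt\kappa$.

For the mean, we claim that each letter with $p_i\le1/2$ satisfies
\[
\E d(N_i,\lambda_i)\asymp\mu_i^2+\lambda_i\ell_i\gtrsim\mu_i .
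\]
For a frequent letter, use $d(m,\lambda)\le(m-\lambda)^2/\lambda$ and Lemma~\ref{lem:letter}(a). For a rare letter, the expectation is $\lambda_i\ell_i+\lambda_i+\E u_i(N_i)$, where $\E u_i(N_i)\lesssim\lambda_i^2$ and $\lambda_i\lesssim\lambda_i^2+\lambda_i\ell_i$. If $p_1>1/2$, then $\ell_1=0$, and both $\E d(N_1,\lambda_1)\le1-p_1$ and $\mu_1^2$ are at most $\sum_{i\ge2}\mu_i$. So letter $1$ affects neither side by more than a constant factor. Summing gives $\E Z\asymp\kappa+n\E\ell_X$. \qed

\section{Proof of Theorem~\ref{thm:l1}}\label{app:l1}

Here $P$ is not degenerate and $T=2\sum_i(\lambda_i-N_i)_+$. Put $\theta_i=\min\{1,\lambda_i\}$. Up to an additive constant, $(\lambda_i-m)_+=h_i(m)-\theta_im$, where $h_i(m)=\lambda_i(m-1)_+$ if $\lambda_i\le1$ and $h_i(m)=(m-\lambda_i)_+$ otherwise. We claim that for every real $\gamma$,
\begin{equation}\label{eq:kink}
\Var(h_i(N_i)+\gamma N_i)\asymp\min\{\lambda_i,\lambda_i^4\}+\gamma^2\lambda_i .
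\end{equation}

If $\lambda_i\le1$, then $\E h_i(N_i)^s\le s!\,C^s\lambda_i^4$ for $s\ge2$. If $\lambda_i>1$, then $h_i$ is $1$-Lipschitz. So $\Var\,h_i(N_i)\lesssim\min\{\lambda_i,\lambda_i^4\}$. By the triangle inequality, it remains to bound the left side of \eqref{eq:kink} below by $c\min\{\lambda_i,\lambda_i^4\}$.

Second differences do not depend on $\gamma$, and a second difference of size $y$ puts one of its three values at distance at least $y/4$ from the mean. We use this as follows.
\begin{itemize}
\item If $\lambda_i\le1$, take the points $0,1,2$. Here $y=\lambda_i$, and each point has probability at least $c\lambda_i^2$.
\item If $1<\lambda_i<100$, take an integer nearest to $\lambda_i$ and its two neighbors. Here $y\ge1/2$, and each point has probability at least $c$.
\item If $\lambda_i\ge100$, take all triples with step $\lceil2\sqrt{\lambda_i}\rceil$ centered within $\sqrt{\lambda_i}$ of $\lambda_i$. Here $y\ge\sqrt{\lambda_i}$, and each point has probability at least $c/\sqrt{\lambda_i}$.
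\end{itemize}
This proves \eqref{eq:kink}.

Since $\min_v\sum_i\lambda_i(\theta_i+v)^2=n\Var\,\theta_X$, Theorem~\ref{thm:mom} gives $\Var\,T\asymp\mathcal V$. At the minimizing $v$, all the coefficients $\theta_i+v$ lie in $[-1,1]$. Apply (F5) to the terms $\overline{h_i(N_i')}$ with $\lambda_i\le1$, and to the Bernoulli summands of the terms $(\theta_i+v)\overline{N_i'}$. For $\lambda_i>1$, first replace $\overline{h_i(N_i')}$ by $\overline{N_i'}$ using (F3). Theorem~\ref{thm:mom} then gives $\|T-\E T\|_q\lesssim\sqrt{q\mathcal V}+q$ for all $q\ge2$, and Markov's inequality gives the tail bound. \qed

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Standard facts}

Let $\zeta_1,\dots,\zeta_m$ be independent and symmetric, with sum $\Sigma$. They are vectors in (F1) and (F2). In the other facts they are real and $q\ge2$.
\begin{itemize}
\item[(F1)] L\'evy's inequalities \cite[Proposition 2.3]{LT91}: the largest norm of a partial sum, and the largest norm of a term, each exceed $t$ with probability at most $2\Pp(|\Sigma|>t)$.
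\item[(F2)] Hoffmann-J\o rgensen's inequality \cite[Proposition 6.8]{LT91}: if $q\ge1$ and $\Pp(|\Sigma|>t)\le3^{-q}/8$, then $\|\Sigma\|_q\lesssim t+\|\max_i|\zeta_i|\|_q$.
\item[(F3)] The contraction principle \cite[Section 4.2]{LT91}: $\|\Sigma\|_q$ does not increase when the $|\zeta_i|$ are made stochastically smaller.
\item[(F4)] Lata\l a's theorem \cite{Lat97}: $\|\Sigma\|_q\asymp\inf\{t>0:\sum_i\log\E|1+\zeta_i/t|^q\le q\}$. For identically distributed terms this has the order of $\sup\{\frac qs(\frac mq)^{1/s}\|\zeta_1\|_s:\max\{2,q/m\}\le s\le q\}$.
\item[(F5)] Bernstein's inequality: if $\sum_i\E|\zeta_i|^s\le s!\,C^sx$ for all integers $s\ge2$, then $\|\Sigma\|_q\lesssim\sqrt{qx}+q$.
\item[(F6)] If $\zeta_i\in\{0,\pm1\}$ and $\sum_i\Pp(\zeta_i\ne0)\le x$, then $\|\Sigma\|_q\lesssim\sup_{2\le s\le q}\frac qs(x/q)^{1/s}$. This follows from (F4): add zero terms until $m\ge q$, and use concavity of the logarithm to pass to identically distributed terms.
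\end{itemize}

For $N\sim\Bin(n,p)$ and $\lambda=np$ we use Bennett's inequality in the form
\begin{equation}\label{eq:bennett}
\Pp(|N-\lambda|\ge u)\le2\exp\big(-\tfrac12u\log(1+u/\lambda)\big),
\end{equation}
and the elementary bound
\begin{equation}\label{eq:binlow}
\Pp(N=m)\ge(\lambda/m)^me^{-2\lambda},\qquad p\le1/2,\quad 0\le m\le n .
\end{equation}

\subsection{Functions that pass a linearity test}

\begin{lemma}\label{lem:grid}
Let $I$ be an interval of $s$ integers, let $\phi,\psi:I\to V$, and let $h:I+I\to V$. Say that $(x,y)\in I^2$ \emph{fails} if $|h(x+y)-\phi(x)-\psi(y)|>1$, and let $F$ be the number of failing pairs. There are $b,v\in V$ such that $|h(z)-vz-b|\le400$ for all but at most $200\sqrt F$ points $z\in I+I$.
\end{lemma}

\begin{proof}
We may assume $s\ge2$ and $\sqrt F\le s/100$. Call a row $x$, or a column $y$, \emph{regular} if it contains at most $s/100$ failing pairs. At most $100F/s\le\sqrt F$ rows are irregular, and likewise for columns.

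Let $H=\lfloor s/2\rfloor$ and $0\le j\le H$. At least $s/2$ points $y$ have $y,y+j\in I$. If neither $(x+j,y)$ nor $(x,y+j)$ fails, then
\begin{equation}\label{eq:incr}
|\phi(x+j)-\phi(x)-\psi(y+j)+\psi(y)|\le2 .
\end{equation}
Regular rows at distance $j$ exist, and any two such pairs of rows admit a common $y$ in \eqref{eq:incr}. So all increments of $\phi$ between regular rows at distance $j$ lie within $4$ of one of them, which we call $\gamma(j)$. If $j+j'\le H$, we can choose $x$ with $x$, $x+j$ and $x+j+j'$ regular. Hence $|\gamma(j+j')-\gamma(j)-\gamma(j')|\le12$.

Put $v=\gamma(H)/H$, $\varepsilon(j)=\gamma(j)-vj$ and $E=\max_j|\varepsilon(j)|$. For $j\le H/2$ we have $2|\varepsilon(j)|\le E+12$. For $j>H/2$ we have $|\varepsilon(j)|\le|\varepsilon(H-j)|+12$. So $E\le E/2+18$, that is, $E\le36$.

Thus $\phi(x)-vx$ changes by at most $40$ between regular rows at distance at most $H$. By \eqref{eq:incr} with a suitable pair of regular rows, $\psi(y)-vy$ changes by at most $42$ between regular columns at distance at most $H$. Since $H-\lfloor s/100\rfloor\ge s/4$, any two regular rows, or columns, are joined by at most four such steps. So for some $b$, the bound $|h(z)-vz-b|\le400$ holds whenever $z=x+y$ with $x,y$ regular and $(x,y)$ not failing.

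At most $6\sqrt F$ points of $I+I$ have at most $3\sqrt F$ representations as $x+y$. Any other point that violates the bound has more than $\sqrt F$ failing representations, so there are at most $\sqrt F$ of those.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $0<a\le1/3$. Let $\xi_0,\xi_1,\eta_0,\eta_1$ be the counts, in $n$ independent trials, of four disjoint outcomes of probability $a/2$ each. Put $z_{\alpha\beta}=\xi_\alpha+\eta_\beta$ and, for $h:\{0,\dots,n\}\to V$,
\[
\Box h=h(z_{00})-h(z_{01})-h(z_{10})+h(z_{11}).
\]
If $\Pp(|\Box h|>1)\le\delta$, there are $b,v\in V$ with $\Pp(|h(z_{00})-vz_{00}-b|>C)\le C\delta$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is positive and small. Put $\lambda=na$, $\sigma=\sqrt{1+\lambda}$ and
\[
\Phi(u)=u\log(1+u/\lambda),\qquad J(u)=\{z\in\{0,\dots,n\}:|z-\lambda|\le u\}.
\]
Let $R$ be the largest number in $(0,n]$ with $\Phi(R)\le2\log(1/\delta)$, and let $r=R/200$. By \eqref{eq:bennett}, $\Pp(z_{00}\notin J(R))\le2\delta$.

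Once $b,v$ are chosen, put $g(z)=h(z)-vz-b$, so that $\Box g=\Box h$. Call a set $J$ \emph{$K$-good} if $\Pp(z_{00}\in J,\ |g(z_{00})|>K)\le K\delta$. We must make $J(R)$ $C$-good. We will find a first good set and enlarge it a bounded number of times by the following rule.
\begin{quote}
If $J$ is $K$-good and $\Pp(z_{01},z_{10},z_{11}\in J\mid z_{00}=m)\ge\theta$ for all $m\in J'$, then $J'$ is $(3K+1)/\theta$-good.
\end{quote}
Indeed, suppose $|g(z_{00})|>3K+1$ and the other three corners lie in $J$. Then either $|\Box h|>1$ or $|g|>K$ at one of those corners. All four corners have the same law, so this has probability at most $(3K+1)\delta$.

\emph{Case 1: $r<200\sigma$.} If $R=n$, then $n\le C$. If $R<n$, then $2\log(1/\delta)\le R^2/\lambda\le C(1+1/\lambda)$, which forces $\lambda\le1$ because $\delta$ is small. Either way $\lambda+R\le C$.

Choose $b,v$ with $g(0)=g(1)=0$. Let $2\le m\le\min\{n,\lambda+R\}$. Given $z_{00}=m$, the event $\{\eta_0=1,\ \xi_1=\eta_1=0\}$ has probability at least $m2^{-m}e^{-3\lambda}\ge c$. On it the other corners are $m-1$, $1$ and $0$. So the rule adds the points $2,3,\dots$ one at a time, and $J(R)$ is $C$-good.

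\emph{Case 2: $r\ge200\sigma$.} Let $I$ be the set of nonnegative integers within $r$ of $\lambda/2$. Since $r\le n/200$, we have $J(r)\subseteq I+I\subseteq[0,n]$. For $y\in I^4$, the remainder $y_5=n-\sum_{j\le4}y_j$ lies within $4r$ of $n-2\lambda\ge n/3\ge\lambda$. Stirling's formula gives
\[
\Pp\big((\xi_0,\xi_1,\eta_0,\eta_1)=y\big)\ge c\,e^{-d(y_5,n-2\lambda)}\prod_{j\le4}\frac{e^{-d(y_j,\lambda/2)}}{\sqrt{1+y_j}}
\ge c\,\sigma^{-4}e^{-50\Phi(r)}\ge c\,\sigma^{-4}\delta^{1/2}.
\]
Here we used $d(y,x)\le2|y-x|\log(1+|y-x|/x)$, then $1+y_j\le\sigma^2e^{\Phi(r)}$, and finally $\Phi(r)\le\Phi(R)/200$.

So at most $C\sigma^4\delta^{1/2}$ points of $I^4$ have $|\Box h|>1$. As $I$ has at least $\sigma$ points, we can fix values $\xi_1,\eta_1\in I$ for which at most $C\sigma^2\delta^{1/2}$ pairs $(\xi_0,\eta_0)$ do. Apply Lemma~\ref{lem:grid} with $\phi(x)=h(x+\eta_1)$ and $\psi(y)=h(\xi_1+y)-h(\xi_1+\eta_1)$. It gives $b,v$ and a set $Q$ of at most $C\sigma\delta^{1/4}$ points such that $J(r)\setminus Q$ is $400$-good.

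Now condition on $z_{00}=m=\lambda+u$, and put $a'=a/(1-a)\le1/2$. Then $\xi_0$ and $\eta_0$ have law $\Bin(m,1/2)$. The pair $(\xi_1,\eta_1)$ is independent of them, with marginals $\Bin(n-m,a'/2)$ and sum $\Bin(n-m,a')$. So $z_{01}$ and $z_{10}$ have mean $\lambda+(1-a')u/2$, and $z_{11}$ has mean $\lambda-a'u$. Each variance is at most the corresponding mean. If $x\ge r$ and $|u|\le3x/2$, Chebyshev's inequality shows that all three corners lie in $J(x)$ with probability at least
\[
1-48(\lambda+3x/4)/x^2\ge3/4 .
\]

For $x=r$ we have $m\le n/2$, so each corner takes any given value with probability at most $C/\sigma$. The three corners therefore avoid $Q$ with probability at least $1-C\delta^{1/4}\ge3/4$. By the rule, $J(3r/2)$ is $C$-good. Thirteen further applications, each multiplying the radius by $3/2$, cover $J(R)$.
\end{proof}

\subsection{Two estimates for the binomial distribution}

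\begin{lemma}\label{lem:poisson}
Let $0<p\le e^{-40}$, and let $\rho,\pi$ be the laws $\Bin(n,p)$ and $\Poi(np)$. Then $\rho\le\pi/(1-p)$, and
\[
\sum_{m\le n}\frac{\pi(m)^2}{\rho(m)}\le1+Cp,\qquad\sum_{m\le n}\frac{(\pi(m)-\rho(m))^2}{\rho(m)}\le Cp .
\]
\end{lemma}

\begin{proof}
The function $\chi(s)=\log\frac{1-s/n}{1-p}$ is decreasing and vanishes at $np$, and direct computation gives
\[
\log\frac{\rho(m)}{\pi(m)}=\sum_{j=0}^{m-1}\chi(j)-\int_0^{np}\chi .
\]
Comparing the sum with an integral bounds this above by $\chi(0)$. That is the first claim, which is known \cite{DSW21}. The same comparison bounds it below by
\[
\int_{np}^m\chi=-d(n-m,n-np)\ge-\frac{(m-np)^2}{n(1-p)} .
\]
Let $U$ be a centered $\Bin(n,p)$ variable and put $\psi(u)=ue^{3u^2/n}$. The first sum in the lemma is at most $\E e^{3U^2/n}\le1+\frac3n\E[U\psi(U)]$.

Expanding the factor $U$ into its $n$ centered Bernoulli terms gives
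\[
\E[U\psi(U)]\le np\,\E\sup_{|u-U|\le1}\psi'(u)\le Cnp\,\E e^{18U^2/n},
\]
because $\psi'(u)\le e^{9u^2/n}$. For $0\le u\le n$, concavity gives $\log(1+u/(np))\ge(u/n)\log(1/p)\ge40u/n$. So \eqref{eq:bennett} yields $\Pp(U^2/n\ge y)\le2e^{-20y}$, and the last expectation is at most $C$. This bounds the first sum. The second sum equals the first, minus $1$, plus $2\pi(m>n)$, and $\pi(m>n)\le p$ by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:letter}
Let $N\sim\Bin(n,p)$ with $p\le1/2$, let $\lambda=np$, and let $2\le q\le n$. Suppose $g(m)-m\log m$ is convex on $\{0,\dots,n\}$.
\begin{itemize}
\item[(a)] $\Pp(|\overline{g(N)}|\ge c)\ge c\min\{1,\lambda\}^2$.
\item[(b)] If $\lambda\ge1/10$, then $\|\overline{g(N)}\|_q\gtrsim\min\{q,\lambda\}$.
\item[(c)] If $\lambda\ge1/10$ and $g(m)=d(m,\lambda)+\gamma m$ with $|\gamma|\le K$, then $\|\overline{g(N)}\|_q\ge c_Kq$, where $c_K>0$ depends only on $K$.
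\end{itemize}
\end{lemma}

\begin{proof}
Suppose $\lambda<100$. Since $g(0)-2g(1)+g(2)\ge2\log2$, either $g(1)$ or $g(2)$ differs from $g(0)$ by at least $c$. Now \eqref{eq:binlow} gives (a), and (b) follows.

Suppose $\lambda\ge100$. Put $r=\lfloor\sqrt{\lambda\min\{q,\lambda\}}/10\rfloor$, so that $1\le r\le\lambda/10$. For $|m-\lambda|\le\sqrt\lambda$,
\[
g(m)-2g(m+r)+g(m+2r)\ge r^2/(2\lambda).
\]
Hence, for every $b$, at least $c\sqrt\lambda$ integers within $\sqrt\lambda+2r$ of $\lambda$ have $|g-b|\ge r^2/(8\lambda)$. By Stirling's formula, each has probability at least $c\lambda^{-1/2}e^{-Cr^2/\lambda}$. Since $r^2/\lambda\asymp\min\{q,\lambda\}$, this proves (b). The choice $q=2$ proves (a).

For (c), fix a small $\epsilon>0$ depending on $K$. If $\lambda\ge\epsilon q$, use (b). Otherwise let $m$ be the largest integer with $m\log(m/\lambda)\le q$. If $\epsilon$ is small enough, then $\log(m/\lambda)\ge4K+4$, so $m\le n$, and also $m\log(m/\lambda)\ge q/2$. It follows that $g(m)\ge3q/8$, while $\E g(N)\le1+K\lambda\le q/8$. By \eqref{eq:binlow}, $\Pp(N=m)\ge e^{-2q}$. Therefore $\|\overline{g(N)}\|_q\ge\|g(N)-\E g(N)\|_q\ge e^{-2}q/4$.
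\end{proof}

\end{document}
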